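\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{\bf The Norton product on every eigenspace of a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger found a local formula for the Norton product on the first eigenspace of a $Q$-polynomial distance-regular graph. We give a closed formula on every eigenspace, and show that these formulas characterize the $Q$-polynomial property. For every diameter and every eigenspace, we determine exactly how local such a formula can be, and how many of its terms can be linearly independent.
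\end{abstract}

\section{Introduction}

Let $\Gamma$ be a distance-regular graph with vertex set $X$, diameter $d$, and primitive idempotents $E_0,\ldots,E_d$. Put $V=\mathbb R^X$, and write $\hat x$ for the characteristic vector of a vertex $x$. Cameron, Goethals, and Seidel \cite{CGS} made each eigenspace $E_jV$ into a commutative algebra, called a Norton algebra. Its product is $u\star v=E_j(u\circ v)$, where $\circ$ is entry-wise multiplication. The vectors $E_j\hat x$ span $E_jV$, so the algebra is described by the products $E_j\hat x\star E_j\hat y$.
\medskip

\noindent Suppose that the ordering $E_0,\ldots,E_d$ is $Q$-polynomial. The product on $E_1V$ was computed for several classical families in \cite{LMP, MP}. Terwilliger \cite[Theorems~3.7, 4.4]{T} then treated all $\Gamma$ at once. He wrote $E_1\hat x\star E_1\hat y$ as an explicit combination of the vectors $E_1\hat z$, where $z$ is $x$, $y$, or a neighbor of $x$, and he put this formula in a symmetric form. Nomura and Terwilliger \cite{NT} and Terwilliger and Williford \cite{TW} continued the study of $E_1V$. Huang \cite{H} pointed out that the algebras $E_jV$ with $j\geq 2$ had not been determined, and used characters to describe them when $\Gamma$ is a Cayley graph of an abelian group.
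\medskip

\noindent Here we treat every $j$ and every $\Gamma$. Our results are as follows.
\begin{enumerate}
\item[(i)] For $a+b=2j+1$ we give a closed formula for $E_j\hat x\star E_j\hat y$ that involves only the vertices at distance less than $a$ from $x$ or less than $b$ from $y$ (Theorem~\ref{thm:main}). We also give a symmetric form (Theorem~\ref{thm:sym}). Terwilliger's formula is the case $(j,a,b)=(1,2,1)$.
\item[(ii)] If the vectors $E_1\hat x$ are mutually distinct, then these formulas force the ordering to be $Q$-polynomial (Theorem~\ref{thm:conv}).
\item[(iii)] A formula with radii $a,b$ exists for all $\Gamma$ of diameter $d$ if and only if
\begin{align}\label{eq:range}
a+b>2j \qquad\mbox{or}\qquad a+b+\max\{a,b,j\}>2d
\end{align}
(Theorem~\ref{thm:opt}). Inside this range our formulas are explicit. Outside it no formula exists, even if each vertex is allowed its own coefficient.
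\item[(iv)] The formulas are built from the sums of $E_j\hat z$ over the vertices $z$ at given distances from $x$ and $y$. For every $d$, $j$, and distance between $x$ and $y$, we find the largest possible dimension of the span of these sums (Theorem~\ref{thm:dim}). The best bound that depends only on $j$ is $(3j^2+3j+2)/2$.
\end{enumerate}

\noindent For $j=1$ the bound 4 in (iv) is known. It follows from the balanced set condition \cite{Tbal} and its symmetric version \cite{Tkite}; see \cite[Section~6]{NT}. Our proof of (i) extends a device from \cite{T}, where the factor $A-\theta_2I$ is used to remove an unwanted eigenspace. The extremal graphs in (iii), (iv) are Doob graphs. That these behave differently from the Hamming graphs on $E_1V$ was shown in \cite{NT}.
\medskip

\noindent Section 2 fixes notation. Sections 3 and 4 contain the product formulas, and Section 5 contains the converse. In Section 6 we construct some eigenvectors of the Doob graphs, which are used in Sections 7 and 8 to prove (iii) and (iv). Section 9 has some remarks.

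\section{Preliminaries}

The facts recalled in this section can be found in \cite{BI, BCN}. Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance function $\partial$, and diameter $d\geq 1$. Put $\Gamma_r(x)=\{z\in X\mid \partial(x,z)=r\}$. Give $V=\mathbb R^X$ the inner product for which $\{\hat x\mid x\in X\}$ is orthonormal.
\medskip

\noindent The Bose-Mesner algebra $M$ has two standard bases. One consists of the distance matrices $A_0,\ldots,A_d$. The other consists of the primitive idempotents $E_0,\ldots,E_d$, where $E_0$ has all entries $|X|^{-1}$. For $B\in M$ we define scalars $B(h)$ by
\begin{align*}
B=\sum_{h=0}^d B(h)E_h .
\end{align*}
A statement about $B(h)$ always refers to $0\leq h\leq d$ only. Put $A=A_1$ and $\theta_h=A(h)$. The $\theta_h$ are mutually distinct, and $A_r$ is a polynomial of degree $r$ in $A$. For an integer $a\geq 0$ put
\begin{align*}
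M_a={\rm Span}\{A_r\mid r<a\}={\rm Span}\{A^r\mid 0\leq r<a\}.
\end{align*}
For $0\leq m\leq d$ put $F_m=E_0+\cdots+E_m$.
\medskip

\noindent The Krein parameters are defined by $E_h\circ E_k=|X|^{-1}\sum_j q^j_{h,k}E_j$. By \cite[Proposition~5.1]{CGS},
\begin{align}\label{eq:cgs}
q^j_{h,k}=0\qquad\mbox{if and only if}\qquad E_j(E_hV\circ E_kV)=0 .
\end{align}
This condition is symmetric in $h,j,k$. The ordering $E_0,\ldots,E_d$ is {\it $Q$-polynomial} when each $E_k$ is an entry-wise polynomial of degree $k$ in $E_1$. For $0\leq j\leq d$ put
\begin{align*}
\Delta_j=\{(h,k)\mid 0\leq h,k\leq d,\ \ |h-k|\leq j\leq h+k\}.
\end{align*}
For a $Q$-polynomial ordering we have $q^j_{h,k}=0$ unless $(h,k)\in\Delta_j$, and the scalars $\theta^*_s$ in $E_1=|X|^{-1}\sum_s\theta^*_sA_s$ are mutually distinct \cite[Section~2.7]{BCN}. Except in Section 5, the ordering is assumed to be $Q$-polynomial.

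\section{The Norton product on an arbitrary eigenspace}

Fix $0\leq j\leq d$ and $x,y\in X$.

\begin{definition}\rm For $B,C\in M$ put
\begin{align*}
\Psi(B,C)=E_j(B\hat x\circ C\hat y)=\sum_{z\in X}B_{z,x}C_{z,y}E_j\hat z .
\end{align*}
\end{definition}

\noindent The map $\Psi$ is bilinear, and exchanging $x,y$ exchanges its arguments. We have
\begin{align*}
\Psi(E_j,E_j)=E_j\hat x\star E_j\hat y,\qquad\qquad
\Psi(A_r,A_s)=\sum_{z\in\Gamma_r(x)\cap\Gamma_s(y)}E_j\hat z .
\end{align*}
If $B\in M_a$, then only the vertices with $\partial(x,z)<a$ contribute to $\Psi(B,C)$. If $C\in M_b$, then only those with $\partial(y,z)<b$ contribute. By (\ref{eq:cgs}),
\begin{align}\label{eq:tri}
\Psi(E_h,E_k)=0\qquad\mbox{unless}\qquad (h,k)\in\Delta_j .
\end{align}

\begin{lemma}\label{lem:rep}
Let $B,B',C\in M$ and $0\leq m\leq d$. Suppose that $C=CF_m$, and that $B(h)=B'(h)$ for $h\leq m+j$. Then $\Psi(B,C)=\Psi(B',C)$ and $\Psi(C,B)=\Psi(C,B')$.
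\end{lemma}
\begin{proof}
The vector $\Psi(B-B',C)$ is a combination of the $\Psi(E_h,E_k)$ with $h>m+j$ and $k\leq m$. These vanish by (\ref{eq:tri}). The second equation is similar.
\end{proof}

\begin{definition}\rm For integers $0\leq m\leq j\leq n$ put
\begin{align*}
L_{m,n}=\prod_{\substack{m\leq \ell\leq \min\{n,d\}\\ \ell\neq j}}\frac{A-\theta_\ell I}{\theta_j-\theta_\ell}.
\end{align*}
\end{definition}

\noindent Thus $L_{m,n}\in M_{n-m+1}$. We have $L_{m,n}(h)=\delta_{h,j}$ for $m\leq h\leq n$, and $L_{m,n}(h)\neq0$ for all other $h$. We can now state the product formula.

\begin{theorem}\label{thm:main}
Let $1\leq j\leq d$. Pick integers $a>b\geq0$ with $a+b=2j+1$, and put $t=j-b$. Define
\begin{align*}
P_m&=L_{m,m+a-1} && (0\leq m\leq b),\\
D_m&=P_m-P_{m+1},\qquad R_m=L_{m+t+1,m+j} && (0\leq m\leq b-1).
\end{align*}
Then $P_m,D_m\in M_a$ and $R_m\in M_b$. For all $x,y\in X$,
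\begin{align}\label{eq:main}
E_j\hat x\star E_j\hat y=\Psi(P_b,E_j)+\sum_{m=0}^{b-1}\Bigl(\Psi(D_mF_m,R_m)-\Psi(D_m,R_mF_{m+t})\Bigr).
\end{align}
\end{theorem}
\begin{proof}
The first assertion follows by counting factors. To prove (\ref{eq:main}) we apply Lemma~\ref{lem:rep} three times.

Put $G=P_b+\sum_{m=0}^{b-1}D_mF_m$. For $h\leq b$ the sum for $G(h)$ telescopes to $P_h(h)=\delta_{h,j}$. For $b\leq h\leq 2j$ we have $G(h)=P_b(h)=\delta_{h,j}$. So $G(h)=E_j(h)$ for $h\leq 2j$, and therefore
\begin{align*}
\Psi(E_j,E_j)=\Psi(G,E_j)=\Psi(P_b,E_j)+\sum_{m=0}^{b-1}\Psi(D_mF_m,E_j).
\end{align*}
Let $0\leq m\leq b-1$. Since $m+t<j$, we have $(R_m-R_mF_{m+t})(k)=\delta_{k,j}$ for $k\leq m+j$. Therefore
\begin{align*}
\Psi(D_mF_m,E_j)=\Psi(D_mF_m,R_m)-\Psi(D_mF_m,R_mF_{m+t}).
\end{align*}
Finally, $D_m(h)=0$ for $m<h\leq m+a-1=m+t+j$. Therefore
\begin{align*}
\Psi(D_mF_m,R_mF_{m+t})=\Psi(D_m,R_mF_{m+t}).
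\end{align*}
The three displayed equations give (\ref{eq:main}).
\end{proof}

\begin{example}\rm
Note that $\Psi(E_0,C)=|X|^{-1}C(j)E_j\hat y$ and $\Psi(B,E_0)=|X|^{-1}B(j)E_j\hat x$. So for $d\geq2$ and $(j,a,b)=(1,2,1)$, equation (\ref{eq:main}) reads
\begin{align*}
(\theta_1-\theta_2)\,E_1\hat x\star E_1\hat y=\Psi(A-\theta_2I,E_1)-\frac{\theta_0-\theta_2}{|X|}E_1\hat y .
\end{align*}
Expanding $E_1$ in the distance matrices gives \cite[Theorem~3.7]{T}. For $d\geq4$ and $(j,a,b)=(2,3,2)$ we get
\begin{align*}
&(\theta_2-\theta_3)(\theta_2-\theta_4)\,E_2\hat x\star E_2\hat y\\
&\quad=\Psi\bigl((A-\theta_3I)(A-\theta_4I),E_2\bigr)-\frac{(\theta_0-\theta_3)(\theta_0-\theta_4)}{|X|}E_2\hat y\\
&\qquad+\frac{(\theta_1-\theta_3)(\theta_1-\theta_4)}{\theta_2-\theta_3}
\left(\frac{\Psi\bigl((A-\theta_2I)(A-\theta_3I),E_1\bigr)}{\theta_1-\theta_2}-\Psi(E_1,A-\theta_3I)\right).
\end{align*}
\end{example}

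\noindent When $j$ is close to $d$, the next formula has smaller radii.

\begin{proposition}\label{prop:large}
For $0\leq m\leq j$ and $x,y\in X$,
\begin{align*}
E_j\hat x\star E_j\hat y=\Psi(L_{m,d},E_j)-\sum_{h=0}^{m-1}L_{m,d}(h)\,\Psi(E_h,L_{j-h,j+h}).
\end{align*}
Here $L_{m,d}\in M_{d+1-m}$, and each $L_{j-h,j+h}$ lies in $M_b$ for $b=\min\{2m-1,\,d-j+m\}$.
\end{proposition}
\begin{proof}
We have $E_j=L_{m,d}-\sum_{h<m}L_{m,d}(h)E_h$. Also $\Psi(E_h,E_j)=\Psi(E_h,L_{j-h,j+h})$, because $(h,k)\in\Delta_j$ implies $j-h\leq k\leq j+h$. The last assertion follows by counting factors.
\end{proof}

\section{A symmetric form of the product}

The product $\star$ is commutative, but this is not visible in (\ref{eq:main}). To make it visible we use the following version of the balanced set condition for $E_jV$.

\begin{lemma}\label{lem:bal}
Let $0\leq m\leq d$, and let $B\in M$ satisfy $B(h)=0$ for $m<h\leq m+j$. Then $\Psi(B,BF_m)$ is unchanged when $x,y$ are exchanged.
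\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rep} this vector equals $\Psi(BF_m,BF_m)$.
\end{proof}

\noindent Take $(a,b)=(j+1,j)$ in Theorem~\ref{thm:main}, so that $P_m=L_{m,m+j}$ and $R_m=L_{m+1,m+j}$. For $0\leq m\leq j-1$ put
\begin{align*}
N_m=(A-\theta_jI)R_m,\qquad \alpha_m=\frac1{\theta_j-\theta_m},\qquad \beta_m=\frac1{\theta_j-\theta_{m+j+1}},
\end{align*}
with $\beta_m=0$ if $m+j+1>d$. Define
\begin{align*}
S_m=\Psi(N_m,N_mF_m)\quad(0\leq m\leq j-1),\qquad\qquad S_j=\Psi(P_j,P_jF_j).
\end{align*}
Each of $S_0,\ldots,S_j$ is a sum over the vertices within distance $j$ of $x$. By Lemma~\ref{lem:bal}, each is symmetric in $x,y$.

\begin{theorem}\label{thm:sym}
For $1\leq j\leq d$ and $x,y\in X$,
\begin{align*}
E_j\hat x\star E_j\hat y=S_j&+\sum_{m=0}^{j-1}(\alpha_m^2-\beta_m^2)S_m\\
&+\sum_{m=0}^{j-1}(\alpha_m-\beta_m)\Bigl(\Psi(R_m,N_mF_m)+\Psi(N_mF_m,R_m)\Bigr).
\end{align*}
\end{theorem}
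\begin{proof}
Since $P_mE_m=\delta_{m,j}E_j$,
\begin{align*}
\Psi(P_j,E_j)=\sum_{m=0}^{j}\Psi(P_m,P_mE_m)
=S_j+\sum_{m=0}^{j-1}\Bigl(\Psi(P_m,P_mF_m)-\Psi(P_{m+1},P_{m+1}F_m)\Bigr).
\end{align*}
We have $P_m=R_m+\alpha_mN_m$ and $P_{m+1}=R_m+\beta_mN_m$. So the $m$-summand on the right is
\begin{align*}
(\alpha_m^2-\beta_m^2)S_m+(\alpha_m-\beta_m)\bigl(\Psi(R_m,N_mF_m)+\Psi(N_m,R_mF_m)\bigr).
\end{align*}
Substitute this into (\ref{eq:main}) and use $D_m=(\alpha_m-\beta_m)N_m$. The terms $\Psi(N_m,R_mF_m)$ cancel.
\end{proof}

\noindent For $j=1$ and $d\geq2$ we have $S_0=0$, and the last sum is
\begin{align*}
\frac{\theta_2-\theta_0}{|X|(\theta_1-\theta_2)}\,(E_1\hat x+E_1\hat y).
\end{align*}
This is the final term in \cite[Theorem~4.4]{T}, and $S_1$ is the sum of the other two terms.

\section{A converse}

In this section $\Gamma$ is any distance-regular graph, and $E_1,\ldots,E_d$ is any ordering of its nontrivial primitive idempotents. Both sides of (\ref{eq:main}) still make sense.

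\begin{theorem}\label{thm:conv}
The ordering is $Q$-polynomial if and only if both of the following hold:
\begin{enumerate}
\item[\rm (i)] the vectors $E_1\hat x$ $(x\in X)$ are mutually distinct;
\item[\rm (ii)] equation {\rm (\ref{eq:main})} holds with $(a,b)=(j+1,j)$, for $1\leq j\leq d/2$ and all $x,y\in X$.
\end{enumerate}
\end{theorem}
\begin{proof}
A $Q$-polynomial ordering satisfies (i) because the $\theta^*_s$ are distinct, and it satisfies (ii) by Theorem~\ref{thm:main}.

Now assume (i), (ii), and let $1\leq j\leq d/2$. The right side of (\ref{eq:main}) minus the left side is $\sum_{h,k}c_{h,k}E_j(E_h\hat x\circ E_k\hat y)$, where
\begin{align*}
c_{h,k}=\bigl(P_j(h)-\delta_{h,j}\bigr)\delta_{k,j}+\sum_{m=0}^{j-1}D_m(h)R_m(k)\bigl(F_m(h)-F_m(k)\bigr).
\end{align*}
By bilinearity this difference remains zero when $\hat x,\hat y$ are replaced by vectors in $E_hV,E_kV$. So $c_{h,k}q^j_{h,k}=0$ by (\ref{eq:cgs}). For $h>2j$ we have $c_{h,j}=P_j(h)\neq0$. For $k>2j-1$ we have $c_{j-1,k}=-P_j(j-1)R_{j-1}(k)\neq0$. Writing $U_n={\rm Span}\{E_0,\ldots,E_n\}$, we conclude that
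\begin{align}\label{eq:half}
E_{\lfloor n/2\rfloor}\circ E_{\lceil n/2\rceil}\in U_n\qquad\qquad(2\leq n\leq d),
\end{align}
the case $n=d$ being trivial.

Let $U'_n$ be the space of entry-wise polynomials in $E_1$ of degree at most $n$. It suffices to show that $U'_n=U_n$ for $0\leq n\leq d$. This is clear for $n\leq1$. Let $n\geq2$, and assume it for all smaller indices. The product in (\ref{eq:half}) is then a polynomial of degree exactly $n$ in $E_1$, so $U_{n-1}\subseteq U'_n\subseteq U_n$. Suppose that $U'_n=U_{n-1}$. Then $U_{n-1}$ is closed under entry-wise multiplication by $E_1$, so it contains every entry-wise polynomial in $E_1$. By (i), no off-diagonal entry of $E_1$ equals the common diagonal entry, so $I$ is such a polynomial. But $I\notin U_{n-1}$. Hence $U'_n=U_n$.
\end{proof}

\section{Some eigenvectors of the Doob graphs}

The Shrikhande graph ${\rm Sh}$ is the Cayley graph on $\mathbb Z_4^2$ with generators $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. By a {\it Doob graph} we mean a Cartesian product in which each factor is ${\rm Sh}$ or $K_4$. A Doob graph of diameter $d$ is distance-regular, with the intersection numbers of the Hamming graph $H(d,4)$ \cite[Section~9.2]{BCN}. So the ordering $\theta_h=3d-4h$ is $Q$-polynomial, and the generating function for the Krawtchouk polynomials gives
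\begin{align*}
\sum_{h=0}^d\xi^hE_h=4^{-d}\sum_{r=0}^d\phi_r(\xi)A_r,\qquad\qquad \phi_r(\xi)=(1-\xi)^r(1+3\xi)^{d-r}.
\end{align*}
The polynomials $\phi_0,\ldots,\phi_d$ are linearly independent. We encode a bilinear form $w$ on $M$ by the polynomial
\begin{align}\label{eq:enc}
\sum_{h,k}w(E_h,E_k)\xi^h\eta^k=16^{-d}\sum_{r,s}w(A_r,A_s)\phi_r(\xi)\phi_s(\eta).
\end{align}

\noindent Fix base vertices $x,y$. For $v\in E_jV$ put $w_v(B,C)=\langle v,\Psi(B,C)\rangle$. The polynomial of $w_v$ is
\begin{align}\label{eq:W}
W_v=16^{-d}\sum_{z\in X}v_z\,\phi_{\partial(x,z)}(\xi)\,\phi_{\partial(y,z)}(\eta).
\end{align}
The coefficient of $\xi^j\eta^j$ in $W_v$ is $\langle v,E_j\hat x\star E_j\hat y\rangle$. Given two Doob graphs with base vertices, and eigenvectors $v,v'$ for $E_j,E_{j'}$, the vector $v\otimes v'$ belongs to $E_{j+j'}V$ for the Cartesian product. By (\ref{eq:W}),
\begin{align}\label{eq:mult}
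W_{v\otimes v'}=W_vW_{v'} .
\end{align}

\noindent Put $\sigma=(1-\xi)(1-\eta)$ and $\tau=\xi\eta$. Define
\begin{align*}
f_{i,j}=1+(3-4i)\tau-j\sigma\quad(i,j\in\{0,1\}),\qquad g=(1-\xi)\eta,\qquad g'=\xi(1-\eta).
\end{align*}
Then $g+g'=f_{1,1}$, and
\begin{align}\label{eq:ids}
\sigma=f_{i,0}-f_{i,1},\qquad 4\tau=f_{0,j}-f_{1,j},\qquad
4\sigma\tau=4gg'=f_{1,0}f_{0,1}-f_{0,0}f_{1,1}.
\end{align}

\begin{lemma}\label{lem:K4}
Let $\Gamma=K_4$ and $i=\partial(x,y)$. For $j\in\{0,1\}$ the space $\{W_v\mid v\in E_jV\}$ contains $f_{i,j}$. For $i=j=1$ it also contains $g$ and $g'$.
\end{lemma}
\begin{proof}
Pick $z\neq x,y$ and use (\ref{eq:W}). For the all-ones vector $\mathbf 1$ we get $4W_{\mathbf 1}=f_{i,0}$. If $i=0$ then $4W_{\hat x-\hat z}=f_{0,1}$. If $i=1$ then $4W_{\hat y-\hat z}=g$ and $4W_{\hat x-\hat z}=g'$.
\end{proof}

\begin{definition}\rm A {\it witness of type} $(d,j;a,b;h,k)$ consists of a Doob graph of diameter $d$, base vertices $x,y$, and a vector $v\in E_jV$ such that:
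\begin{enumerate}
\item[(i)] $v_z=0$ whenever $\partial(x,z)<a$ or $\partial(y,z)<b$;
\item[(ii)] $W_v$ is a nonzero scalar multiple of $\xi^h\eta^k(1-\xi)^a(1-\eta)^b$.
\end{enumerate}
\end{definition}

\noindent By (\ref{eq:mult}), the product of two witnesses is a witness, and the types add.

\begin{lemma}\label{lem:wit}
There is a witness of type $(2,1;1,1;1,1)$. For $h,k,n\in\{0,1\}$ with $(h,k)\neq(0,0)$, there is a witness of type
\begin{align}\label{eq:type}
(h+k+n,\ h+k;\ \ k+kn,\ h+hn;\ \ h,\ k).
\end{align}
\end{lemma}
\begin{proof}
Take adjacent $x,y$ in $K_4\times K_4$. By Lemma~\ref{lem:K4}, (\ref{eq:mult}), and the last equation in (\ref{eq:ids}), some $v\in E_1V$ has $W_v=\sigma\tau$. Setting $\xi=1$ or $\eta=1$ in (\ref{eq:W}) gives $v_x=v_y=0$. This is the first witness.

For (\ref{eq:type}) we may assume $k=1$, by exchanging $x,y$. For $(h,n)=(0,0)$ use the vector $\hat y-\hat z$ on $K_4$. For $(h,n)=(1,0)$ use $(\hat y-\hat z)\otimes(\hat x-\hat z)$.

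For $n=1$ we use ${\rm Sh}$, with $x=(0,0)$ and $y=(1,3)$. The common neighbors of $x,y$ are $(1,0)$ and $(0,3)$. Consider the following vectors, where the row is the first coordinate and the numbering starts at $0$:
\begin{align*}
p=\left(\begin{smallmatrix}0&0&0&0\\0&0&1&1\\0&-1&0&1\\0&-1&-1&0\end{smallmatrix}\right),\qquad
e=\left(\begin{smallmatrix}0&1&2&1\\1&-2&-3&0\\2&1&-4&-3\\1&4&1&-2\end{smallmatrix}\right),\qquad
u=\left(\begin{smallmatrix}0&1&-2&1\\1&-2&1&0\\-2&1&0&1\\1&0&1&-2\end{smallmatrix}\right).
\end{align*}
Summing over neighbors gives $Ap=2p$, $Ae=2e$, $Au=-2u$. So $p,e\in E_1V$ and $u\in E_2V$.

The vector $p$ is supported on $\Gamma_2(x)$, and
\begin{align*}
16^2W_p=\phi_2(\xi)\bigl(\phi_0(\eta)+2\phi_1(\eta)-3\phi_2(\eta)\bigr)=16(1-\xi)^2\eta .
\end{align*}
This settles the case $(h,n)=(0,1)$.

It remains to construct a witness of type $(3,2;2,2;1,1)$. The vectors $e,u$ vanish at $x,y$ and agree on $\Gamma_1(x)$. The automorphism $z\mapsto y-z$ exchanges $x,y$ and fixes $u$. Let $e'$ be the image of $e$ under this automorphism. Label the vertices of $K_4$ by $1,2,3,4$. On ${\rm Sh}\times K_4$ take the base vertices $(x,1)$, $(y,2)$ and the vector
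\begin{align*}
v=u\otimes\mathbf 1-e\otimes(\hat1-\hat3)-e'\otimes(\hat2-\hat3)\ \in\ E_2V .
\end{align*}
The four layers of $v$ are $u-e$, $u-e'$, $u+e+e'$, $u$. So $v$ vanishes within distance 1 of each base vertex, and $\sigma^2$ divides $W_v$. By (\ref{eq:tri}), $W_v(\xi,0)$ is a scalar multiple of $\xi^2$. It vanishes at $\xi=1$, so it is zero. Likewise $W_v(0,\eta)=0$. Since $W_v$ has degree at most 3 in each variable, it is a scalar multiple of $\sigma^2\tau$. Finally, sum $v$ over the vertices at distance 2 from both base vertices. The four layers contribute $0,0,6,2$, so $W_v\neq0$.
\end{proof}

\noindent Eigenvectors of ${\rm Sh}$ supported on two triangles, such as $p$, and tensor product eigenvectors of the Doob graphs, appear in Bespalov's work on minimum supports \cite{B}.

\section{The optimal radii}

We return to an arbitrary $Q$-polynomial $\Gamma$. Let $\mathcal B_j$ be the space of bilinear forms $w$ on $M$ such that $w(E_h,E_k)=0$ for $(h,k)\notin\Delta_j$. We say that $w$ {\it vanishes to order} $(a,b)$ when $w(M_a,M)=0$ and $w(M,M_b)=0$.

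\begin{lemma}\label{lem:van}
Suppose that $0\neq w\in\mathcal B_j$ vanishes to order $(a,b)$. Let $h$ be least with $w(E_h,M)\neq0$, and let $k$ be least with $w(M,E_k)\neq0$. Then
\begin{align*}
a\leq\min\{d,j+k\}-\max\{h,j-k\},\qquad
b\leq\min\{d,j+h\}-\max\{k,j-h\}.
\end{align*}
Moreover {\rm (\ref{eq:range})} fails.
\end{lemma}
\begin{proof}
The scalars $w(E_\ell,E_k)$ are not all zero, and they vanish unless $\max\{h,j-k\}\leq\ell\leq\min\{d,j+k\}$. They satisfy $\sum_\ell\theta_\ell^r\,w(E_\ell,E_k)=w(A^r,E_k)=0$ for $0\leq r<a$. By the Vandermonde determinant, at least $a+1$ of them are nonzero. This gives the first inequality, and the second is similar.

From $a\leq j+k-h$ and $b\leq j+h-k$ we get $a+b\leq2j$. From $a\leq d-h$ and $b\leq d-j+h$ we get $a+b+j\leq2d$. From $a\leq d-h$ and $b\leq2h$ we get $2a+b\leq2d$. By symmetry $a+2b\leq2d$.
\end{proof}

\begin{theorem}\label{thm:opt}
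For integers $1\leq j\leq d$ and $a,b\geq0$, conditions {\rm (i)--(iii)} below are equivalent. In {\rm (ii), (iii)} the graph $\Gamma$ ranges over the distance-regular graphs of diameter $d$ with a $Q$-polynomial ordering.
\begin{enumerate}
\item[\rm (i)] $a+b>2j$ or $a+b+\max\{a,b,j\}>2d$.
\item[\rm (ii)] For every $\Gamma$ and all $B,C\in M$, there are scalars $\kappa_{r,s}$ such that for all $x,y\in X$,
\begin{align*}
E_j(B\hat x\circ C\hat y)=\sum_{r<a\ {\rm or}\ s<b}\kappa_{r,s}\sum_{z\in\Gamma_r(x)\cap\Gamma_s(y)}E_j\hat z .
\end{align*}
\item[\rm (iii)] For every $\Gamma$ and all $x,y\in X$,
\begin{align*}
E_j\hat x\star E_j\hat y\in{\rm Span}\{E_j\hat z\mid \partial(x,z)<a\ \mbox{\rm or}\ \partial(y,z)<b\}.
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
${\rm (i)}\Rightarrow{\rm (ii)}$. By Lemma~\ref{lem:van}, no nonzero linear functional on $M\otimes M$ vanishes on
\begin{align*}
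M_a\otimes M+M\otimes M_b+{\rm Span}\{E_h\otimes E_k\mid (h,k)\notin\Delta_j\}.
\end{align*}
So this subspace contains $B\otimes C$. Now apply $\Psi$ and use (\ref{eq:tri}).
\medskip

\noindent ${\rm (ii)}\Rightarrow{\rm (iii)}$. Take $B=C=E_j$.
\medskip

\noindent ${\rm (iii)}\Rightarrow{\rm (i)}$. Suppose that (i) fails, and put $n=d-j$. We first find integers $h,k\leq j$ such that
\begin{align}\label{eq:hk}
h+k\geq j,\qquad a\leq j-h+\min\{n,k\},\qquad b\leq j-k+\min\{n,h\}.
\end{align}
Put $H=\min\{j,d-a\}$ and $K=\min\{j,d-b\}$. Since (i) fails, we have $a+b\leq 2j$, $2H\geq b$, $2K\geq a$, and $H+K\geq j$. These inequalities show that $h=\min\{H,K+j-a\}$ and $k=\min\{K,H+j-b\}$ satisfy (\ref{eq:hk}).

Among the solutions $h,k\leq j$ of (\ref{eq:hk}), choose one with $\varepsilon=h+k-j$ least. Note that $h,k\geq\varepsilon$. The last two inequalities in (\ref{eq:hk}) are preserved if we lower both $h,k$ by one. They are also preserved if we lower just one of $h,k$ by one, provided that it exceeds $n$. Hence either $\varepsilon=0$, or $\varepsilon=1$ and $h,k\leq n$. In both cases the entries of $(h-\varepsilon,k-\varepsilon,n-\varepsilon)$ are nonnegative.

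For $1\leq\ell\leq\max\{h,k\}-\varepsilon$, form a triple in $\{0,1\}^3$ by replacing each of these entries by 1 if it is at least $\ell$, and by 0 otherwise. Take the witness (\ref{eq:type}) for each such triple, and $\varepsilon$ copies of the first witness in Lemma~\ref{lem:wit}. Their product is a witness $v$ of type $(d',j;a',b';h,k)$, where
\begin{align*}
a'&=j-h+\min\{n,k\}\geq a,\qquad\quad b'=j-k+\min\{n,h\}\geq b,\\
d'&=j+\min\{n,\max\{h,k\}\}\leq d .
\end{align*}
Since $h\leq j\leq h+a'$ and $k\leq j\leq k+b'$, the coefficient of $\xi^j\eta^j$ in $W_v$ is nonzero.

To reach diameter $d$, take the product with $d-d'$ copies of $K_4$, each carrying the vector $\mathbf 1$. If the base vertices differ in exactly $\ell$ of these copies, then $W_v$ is multiplied by a nonzero scalar multiple of $f_{1,0}^{\ell}f_{0,0}^{d-d'-\ell}$. Since $f_{0,0}+3f_{1,0}=4$, the constant 1 is a linear combination of these multipliers. So for some $\ell$ the coefficient of $\xi^j\eta^j$ remains nonzero. The resulting vector in $E_jV$ is orthogonal to the span in (iii), but not to $E_j\hat x\star E_j\hat y$. So (iii) fails.
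\end{proof}

\begin{corollary}
For $1\leq j\leq d$, the least $\rho$ such that
\begin{align*}
E_j\hat x\star E_j\hat y\in{\rm Span}\{E_j\hat z\mid \partial(x,z)\leq\rho\ \mbox{\rm or}\ \partial(y,z)\leq\rho\}
\end{align*}
for every $\Gamma$ of diameter $d$ and all $x,y$ is $\rho=\min\{j,\,d-\lceil j/2\rceil\}$. If $2j\leq d$, then neither radius in Theorem~\ref{thm:main} can be reduced.
\end{corollary}
\begin{proof}
For $a=b$, condition (\ref{eq:range}) fails exactly when $a\leq j$ and $2a+j\leq2d$. Apply this with $a=\rho+1$. If $2j\leq d$, then (\ref{eq:range}) fails whenever $a+b\leq2j$.
\end{proof}

\section{The number of independent terms}

We next consider the span of the vectors $\Psi(A_r,A_s)$ for fixed $x,y$.

\begin{definition}\rm Let $\Omega(d,i,j)$ be the set of pairs $(r,k)$ of nonnegative integers such that
\begin{align*}
r\leq j,\qquad k\leq i,\qquad r\leq2k,\qquad k\leq2r,\qquad r+k\leq d,\qquad i-d\leq r-k\leq d-j .
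\end{align*}
Put $\nu(d,i,j)=|\Omega(d,i,j)|+|\Omega(d-1,i-1,j-1)|$.
\end{definition}

\noindent For $0\leq i,j\leq d$, let $\mathcal B_{i,j}$ consist of the $w\in\mathcal B_j$ such that $w(A_r,A_s)=0$ for $(r,s)\notin\Delta_i$. Suppose that $\partial(x,y)=i$. Then the forms $w_v(B,C)=\langle v,\Psi(B,C)\rangle$ with $v\in E_jV$ make up a subspace of $\mathcal B_{i,j}$. This subspace has the same dimension as the span of the $\Psi(A_r,A_s)$.

\begin{lemma}\label{lem:up}
For $0\leq i,j\leq d$ we have $\dim\mathcal B_{i,j}\leq\nu(d,i,j)$.
\end{lemma}
\begin{proof}
Let $Z(a,b)$ consist of the forms in $\mathcal B_{i,j}$ that vanish to order $(a,b)$. By Lemma~\ref{lem:van},
\begin{align*}
\mathcal B_{i,j}=Z(0,0)\supseteq Z(1,0)\supseteq Z(1,1)\supseteq\cdots\supseteq Z(j,j)\supseteq Z(j+1,j)=0 .
\end{align*}
Let $0\leq r\leq j$. Modulo $Z(r+1,r)$, a form $w\in Z(r,r)$ is determined by the scalars $w(A_r,A_s)$ with $\max\{r,i-r\}\leq s\leq\min\{d,r+i\}$. The number of these scalars is $k_1+1$, where
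\begin{align*}
k_1=\min\{i,\ 2r,\ d-r,\ d-i+r\}.
\end{align*}
By Lemma~\ref{lem:van} we have $w(M,E_k)=0$ for $k<k_0$, where
\begin{align*}
k_0=\max\{\lceil r/2\rceil,\ r+j-d\}.
\end{align*}
Since $E_k$ has degree $k$ in $E_1$, it follows that $\sum_s(\theta^*_s)^\ell w(A_r,A_s)=0$ for $0\leq\ell<k_0$. The $\theta^*_s$ are distinct, so $Z(r,r)/Z(r+1,r)$ has dimension at most $\max\{0,k_1+1-k_0\}$. This is the number of $k$ with $(r,k)\in\Omega(d,i,j)$.

Now let $0\leq r\leq j-1$. Modulo $Z(r+1,r+1)$, a form $w\in Z(r+1,r)$ is determined by the scalars $w(A_s,A_r)$ with $\max\{r+1,i-r\}\leq s\leq\min\{d,r+i\}$. The argument above applies in the first variable, with the same $k_0$ and with $k_1=\min\{i-1,\,2r,\,d-1-r,\,d-i+r\}$. The bound it gives is the number of $k$ with $(r,k)\in\Omega(d-1,i-1,j-1)$. Adding the bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sh}
For $i\in\{1,2\}$, the graph ${\rm Sh}$ has base vertices at distance $i$ with the following property. For $0\leq j\leq2$, the space $\{W_v\mid v\in E_jV\}$ contains the corresponding space for base vertices at distance $i$ in $K_4\times K_4$. For $j\in\{1,2\}$ it also contains $\sigma\tau$.
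\end{lemma}
\begin{proof}
Use $(0,0),(1,3)$ for $i=2$ and $(1,0),(0,3)$ for $i=1$. Each of these pairs is the set of common neighbors of the other.

We claim that the forms $w_v$ fill $\mathcal B_{i,j}$. For $j=0$ this holds since $\nu(2,i,0)=1$. For $j\in\{1,2\}$ we have $\nu(2,i,j)=3$. Write $16E_j=\sum_r\gamma_rA_r$, so that $(\gamma_0,\gamma_1,\gamma_2)$ is $(6,2,-2)$ or $(9,-3,1)$. The principal minor of $16E_j$ on our four vertices is
\begin{align*}
(\gamma_0-\gamma_1)(\gamma_0-\gamma_2)\bigl((\gamma_0+\gamma_1)(\gamma_0+\gamma_2)-4\gamma_1^2\bigr)\neq0 .
\end{align*}
So $\Psi(A_0,A_i)$, $\Psi(A_i,A_0)$, $\Psi(A_1,A_1)$ are linearly independent. The claim now follows from Lemma~\ref{lem:up}.

By (\ref{eq:enc}), the polynomials that encode $\mathcal B_{i,j}$ are the same for ${\rm Sh}$ and for $K_4\times K_4$. This gives the first assertion. For $i,j\in\{1,2\}$ these polynomials include $\sigma\tau$, because $4(\xi-\xi^2)=\phi_1(\xi)-\phi_2(\xi)$ and $\{1,2\}^2\subseteq\Delta_1\cap\Delta_2$.
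\end{proof}

\begin{theorem}\label{thm:dim}
Let $0\leq i,j\leq d$. For every $Q$-polynomial distance-regular graph of diameter $d$, and all $x,y$ at distance $i$, the vectors
\begin{align}\label{eq:terms}
\sum_{z\in\Gamma_r(x)\cap\Gamma_s(y)}E_j\hat z\qquad\qquad(0\leq r,s\leq d)
\end{align}
span a space of dimension at most $\nu(d,i,j)$. For each $d,i,j$, equality holds for some such pair $x,y$ in a Doob graph.
\end{theorem}
\begin{proof}
The bound follows from Lemma~\ref{lem:up}. We now show that it is attained.

Give $f_{i',j'}$ the weight $(1,i',j')$, and give $g,g'$ the weight $(1,1,1)$. Introduce one more factor $\omega=\sigma\tau$, with weight $(2,2,1)$ if $i\geq j$ and weight $(2,1,2)$ if $i<j$. Let $\mathcal R(d',i',j')$ be the span of the products of these factors that have total weight $(d',i',j')$. A polynomial may lie in several of these spaces.
\medskip

\noindent {\it Step 1. There is a Doob graph of diameter $d$, with base vertices at distance $i$, such that $\mathcal R(d,i,j)\subseteq\{W_v\mid v\in E_jV\}$.}

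If $i\geq j$, take $\lfloor i/2\rfloor$ copies of ${\rm Sh}$ with the base vertices at distance 2 from Lemma~\ref{lem:sh}. If $i<j$, take $\min\{i,d-i\}$ copies with the base vertices at distance 1. Add copies of $K_4$ to reach diameter $d$ and distance $i$.

Consider a product of weight $(d,i,j)$ that has $c$ factors $\omega$. Count its other factors according to whether the middle entry of the weight is 1 or 0. The counts are $i-2c$ and $d-i$ in the first case, and $i-c$ and $d-i-c$ in the second case. So, matching distances, we can assign one $\omega$ to each of $c$ copies of ${\rm Sh}$, two factors to each remaining copy of ${\rm Sh}$, and one factor to each $K_4$. Now use Lemmas~\ref{lem:K4}, \ref{lem:sh} and (\ref{eq:mult}).
\medskip

\noindent {\it Step 2. For $(r,k)\in\Omega(d,i,j)$, the space $\mathcal R(d,i,j)$ contains $\sigma^r\tau^k$ times a product of polynomials $f_{i',j'}$.}

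If $i\geq j$, call a pair $(i',j')$ admissible when $i'\geq j'$. If $i<j$, call it admissible when $i'\leq j'$. Each block in the following table lies in $\mathcal R(d',i',j')$, for every admissible pair in its row.
\begin{center}
\begin{tabular}{c|ccc}
block & $d'$ & $i'$ & $j'$\\ \hline
$f_{i',j'}$ & $1$ & $0,1$ & $0,1$\\
$\sigma\tau$ & $2$ & $1,2$ & $1,2$\\
$\sigma^2\tau$ & $3$ & $1,2,3$ & $2$\\
$\sigma\tau^2$ & $3$ & $2$ & $1,2,3$
\end{tabular}
\end{center}
The second row follows from (\ref{eq:ids}) and the weight of $\omega$. For the third row, note that $\sigma\tau$ lies in both $\mathcal R(2,m,1)$ and $\mathcal R(2,m,2)$, where $m=2$ if $i\geq j$ and $m=1$ if $i<j$. Multiplying by $\sigma=f_{\ell,0}-f_{\ell,1}$ gives $\sigma^2\tau\in\mathcal R(3,m+\ell,2)$ for $\ell=0,1$. The fourth row follows in the same way from $4\tau=f_{0,\ell}-f_{1,\ell}$.

Suppose that $r\geq k$. Take $r-k$ blocks $\sigma^2\tau$, $2k-r$ blocks $\sigma\tau$, and $d-r-k$ blocks from the first row. The $d'$ sum to $d$. The sum of the $j'$ can be any integer from $r$ to $d-r+k$, so we can make it equal to $j$. The sum of the $i'$ can be any integer from $k$ to $d$. Start with $i'=j'$ in each block, and change the $i'$ one step at a time, always in the same direction, until their sum is $i$. Every block remains admissible, so the product of the blocks is as required. For $r<k$ use $k-r$ blocks $\sigma\tau^2$ and $2r-k$ blocks $\sigma\tau$, and exchange the roles of $i',j'$.
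\medskip

\noindent {\it Step 3. The space $\mathcal R(d,i,j)$ has dimension at least $\nu(d,i,j)$.}

The polynomials $\sigma,\tau$ are algebraically independent, and each $f_{i',j'}$ is a polynomial in $\sigma,\tau$ with constant term 1. So the $|\Omega(d,i,j)|$ polynomials from Step 2 have distinct lowest terms, and are linearly independent. They are symmetric in $\xi,\eta$.

If $i,j\geq1$, apply Step 2 to $(d-1,i-1,j-1)$ and multiply by $g$. This gives $|\Omega(d-1,i-1,j-1)|$ further elements of $\mathcal R(d,i,j)$. If $Y+gY'=0$ with $Y,Y'$ symmetric, then exchanging $\xi,\eta$ gives $(g-g')Y'=0$, so $Y=Y'=0$. Hence all of our polynomials are linearly independent. Together with Step 1, this proves the theorem.
\end{proof}

\begin{corollary}
Put $m=\min\{i,j\}$. The vectors {\rm (\ref{eq:terms})} span a space of dimension at most $(3m^2+3m+2)/2$. Some Doob graph attains this bound whenever $\max\{i,j\}\geq2m$ and $d\geq i+j$.
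\end{corollary}
\begin{proof}
The function $\nu$ is symmetric in $i,j$, so assume that $m=j$. There are $\lfloor3r/2\rfloor+1$ integers $k$ with $r/2\leq k\leq2r$. Hence
\begin{align*}
\nu(d,i,j)\leq\sum_{r=0}^{j}\bigl(\lfloor3r/2\rfloor+1\bigr)+\sum_{r=0}^{j-1}\bigl(\lfloor3r/2\rfloor+1\bigr)=1+\sum_{r=1}^j3r .
\end{align*}
If $i\geq2j$ and $d\geq i+j$, then the other inequalities that define the two sets $\Omega$ hold automatically.
\end{proof}

\section{Remarks}

Section 3 supplies a closed formula for every pair $a,b$ that satisfies (\ref{eq:range}). By symmetry assume that $a\geq b$. If $a+b>2j$, use Theorem~\ref{thm:main} with second radius $\min\{b,j\}$. Otherwise (\ref{eq:range}) forces $a>d-j$. In this case put $m=\max\{0,d+1-a\}$, so that $m\leq j$. Then (\ref{eq:range}) gives $b\geq\min\{2m-1,d-j+m\}$, and Proposition~\ref{prop:large} applies.
\medskip

\noindent Theorems~\ref{thm:opt} and \ref{thm:dim} are sharp over the class of all $Q$-polynomial distance-regular graphs of a given diameter. A particular graph can admit a shorter formula. For example, the product on $E_jV$ is zero when $q^j_{j,j}=0$. We do not determine the shortest formula for each individual graph.

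\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai and T.~Ito.
{\em Algebraic Combinatorics I: Association Schemes}.
Benjamin/Cummings, Menlo Park, 1984.

\bibitem{B} E.~Bespalov.
On the minimum supports of some eigenfunctions in the Doob graphs.
{\em Siberian Electronic Mathematical Reports} 15 (2018) 258--266.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, and A.~Neumaier.
{\em Distance-Regular Graphs}.
Springer, Berlin, 1989.

\bibitem{CGS} P.~J.~Cameron, J.-M.~Goethals, and J.~J.~Seidel.
The Krein condition, spherical designs, Norton algebras and permutation groups.
{\em Indag. Math.} 40 (1978) 196--206.

\bibitem{H} J.~Huang.
Norton algebras of the Hamming graphs via linear characters.
arXiv:2101.05711.

\bibitem{LMP} F.~Levstein, C.~Maldonado, and D.~Penazzi.
Lattices, frames and Norton algebras of dual polar graphs.
{\em Contemp. Math.} 544, Amer. Math. Soc., 2011.

\bibitem{MP} C.~Maldonado and D.~Penazzi.
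Lattices and Norton algebras of Johnson, Grassmann and Hamming graphs.
arXiv:1204.1947.

\bibitem{NT} K.~Nomura and P.~Terwilliger.
The Norton-balanced condition for $Q$-polynomial distance-regular graphs.
{\em Electron. J. Combin.} 32 (2025) P1.49; arXiv:2404.09346.

\bibitem{Tbal} P.~Terwilliger.
A characterization of $P$- and $Q$-polynomial association schemes.
{\em J. Combin. Theory Ser. A} 45 (1987) 8--26.

\bibitem{Tkite} P.~Terwilliger.
Kite-free distance-regular graphs.
{\em European J. Combin.} 16 (1995) 405--414.

\bibitem{T} P.~Terwilliger.
The Norton algebra of a $Q$-polynomial distance-regular graph.
arXiv:2006.04997.

\bibitem{TW} P.~Terwilliger and J.~Williford.
Strengthening the balanced set condition for the distance-regular graph of the bilinear forms.
arXiv:2601.19163.

\end{thebibliography}

\end{document}
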